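\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Absolutely minimal extension in nearly linear time]{Approximating the absolutely minimal\\ Lipschitz extension in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of computing the absolutely minimal Lipschitz extension, or infinity harmonic extension, on a weighted graph with $n$ vertices and $m$ edges. The known worst-case bound is of order $mn$. We give a deterministic algorithm that finds the extension with relative uniform error $\vep$ in time $m/\vep^2$, up to logarithmic factors. It alternates between two obstacle problems for the eikonal equation, each solved by Dijkstra's method, while lowering the prescribed slope. Our error estimate is sharp up to a constant factor, and it also holds in every compact geodesic space.
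\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In this paper, we ask how fast the Dirichlet problem for the $\infty$-Laplacian can be solved on a finite graph. The following data are given.
\begin{itemize}
\item $G=(V,E)$ is an undirected graph with $n$ vertices, $m$ edges and edge lengths $\ell(x,y)>0$. We write $x\sim y$ for adjacent vertices and $d$ for the shortest path distance.
\item $T\subsetneq V$ is a set of terminals and $f:T\to\R$ is a function. Every vertex of $\Omega=V\setminus T$ is joined to $T$ by a path.
\end{itemize}
Edges with both ends in $T$ play no role and are discarded. An \emph{extension} is a function $v:V\to\R$ with $v=f$ on $T$. Its \emph{slope on an edge} $xy$ is $|v(x)-v(y)|/\ell(x,y)$, and its ascending and descending slopes at $x\in\Omega$ are
\[
|\nabla^{\pm}v|(x)=\max_{y\sim x}\frac{\max\{\pm(v(y)-v(x)),\,0\}}{\ell(x,y)}.
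\]
There is exactly one extension $u_\infty$ such that
\begin{equation}\label{inf-lap}
|\nabla^+u_\infty|=|\nabla^-u_\infty|\quad\text{in }\Omega.
\end{equation}
It is also the extension whose edge slopes, listed in decreasing order, form the lexicographically smallest vector; see \cite{KRSS} for both facts. One calls it the absolutely minimal Lipschitz extension, or the lex-minimizer. It is the discrete counterpart of an $\infty$-harmonic function \cite{ACJ, Je}. For unit lengths it is the value of the Richman game \cite{LLPSU} and of tug-of-war \cite{PSSW}. In semi-supervised learning, its computation is known as Lipschitz learning \cite{KRSS, Ca, BCR}.

Let us recall what is known about the cost of finding $u_\infty$. Lazarus, Loeb, Propp, Stromquist and Ullman \cite{LLPSU} gave a polynomial algorithm. It finds a steepest path between two terminals, interpolates linearly along it, adds its vertices to $T$, and repeats. Kyng, Rao, Sachdeva and Spielman \cite{KRSS} showed how to find a steepest path in expected time $O(m+n\log n)$. This gives some extension with the least Lipschitz constant in nearly linear time. But $u_\infty$ may require about $n$ successive paths, and their bound for it is
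\begin{equation}\label{known}
O\big(n(m+n\log n)\big).
\end{equation}

Two other approaches are in use. The local iteration of Oberman \cite{Ob} is cheap per step, but on a path it is a discrete heat flow and needs order $n^2$ sweeps even for fixed accuracy. One may also pass to a $p$-Laplace problem with large $p$, for which there are almost linear solvers based on interior point methods \cite{Chen}. This adds an error depending on $p$, which has been estimated in Euclidean domains in \cite{Bu}.

To our knowledge, it has remained open whether $u_\infty$ can be found in nearly linear time on a general graph, even up to one percent of the oscillation of $f$. We settle this approximation problem, with polynomial dependence on the accuracy. We do not obtain an exact algorithm faster than \eqref{known}.

\subsection{Main results}

We use the notation
\[
M=\max_Tf-\min_Tf,\qquad D=\max_{x\in V}d(x,T),\qquad \rho=\frac{\max\ell}{\min\ell}.
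\]
Running times count arithmetic operations and comparisons; see Remark \ref{rmk bits} for the size of the numbers.

\begin{thm}[Nearly linear time]\label{thm time}
There is a deterministic algorithm that, given $G$, $f$ and $\vep\in(0,1)$, computes an extension $v$ with
\[
\max_V|v-u_\infty|\le\vep M
\]
in time
\[
O\left((m+n\log n)\,\frac{1}{\vep^{2}}\,\log^2\frac{n\rho}{\vep}\right).
\]
\end{thm}

For polynomially bounded $\rho$, this improves on \eqref{known} whenever $\vep$ exceeds $n^{-1/2}$ by more than a logarithmic factor.

The algorithm never searches for a steepest path. For an extension $v$ and $\theta>0$, let
\begin{equation}\label{envelopes}
\begin{aligned}
L_\theta v&=\text{the largest extension $w\le v$ with $|\nabla^+w|\ge\theta$ in $\Omega$},\\
U_\theta v&=\text{the smallest extension $w\ge v$ with $|\nabla^-w|\ge\theta$ in $\Omega$}.
\end{aligned}
\end{equation}
Each of these Perron envelopes can be found by one run of Dijkstra's algorithm. We take thresholds $\theta_0>\theta_1>\dots>\theta_N>0$ and an extension $v_0$ with slope at most $\theta_0$ on every edge, and we set
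\begin{equation}\label{scheme}
w_k=L_{\theta_k}v_{k-1},\qquad v_k=U_{\theta_k}w_k,\qquad k=1,\dots,N.
\end{equation}
The output is $v_N$. Theorem \ref{thm time} follows from the next estimate, whose main term does not involve the graph.

\begin{thm}[Error estimate]\label{thm error}
Let $v_N$ be given by \eqref{scheme}, and let
\begin{equation}\label{sigma}
\sigma=\bigg(\sum_{k=1}^N\Big(\frac{\theta_{k-1}}{\theta_k}-1\Big)^2\bigg)^{1/2}.
\end{equation}
Then
\begin{equation}\label{error}
-\sigma M\le v_N-u_\infty\le\sigma M+2\theta_ND.
\end{equation}
\end{thm}

The point of \eqref{error} is the square in \eqref{sigma}. When the threshold is divided by $1+\tau$, some values become final, and they may be wrong by an amount of order $\tau M$. Halving the threshold takes about $1/\tau$ steps, so adding up these errors gives nothing. We instead compare the iterates with a logarithm of $u_\infty$, for which the loss in each step is of order $\tau^2$. Example \ref{ex sharp} shows that the term $\sigma M$ cannot be improved by more than a constant factor.

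The argument uses only paths and their lengths. It therefore also reduces the continuous $\infty$-Laplace equation to finitely many first-order obstacle problems.

\begin{thm}[Geodesic spaces]\label{thm geodesic}
Let $(X,d)$ be a compact geodesic space, let $T\subsetneq X$ be closed and nonempty, and let $f:T\to\R$ have a $\theta_0$-Lipschitz extension $v_0$ to $X$. Let $u_\infty\in C(X)$ be equal to $f$ on $T$ and $\infty$-harmonic in $X\setminus T$. Define $v_N$ by \eqref{scheme}, with the envelopes of Section \ref{sec geodesic}. Then \eqref{error} holds on $X$, with $D=\max_Xd(\cdot,T)$.
\end{thm}

Several ingredients have earlier sources. Enclosing an $\infty$-harmonic function between solutions with a lower bound on the gradient goes back to Jensen \cite{Je}. Concave changes of the unknown are a standard device in uniqueness proofs \cite{ACJ}, and quantitative perturbation arguments of this kind give the convergence rates in \cite{BCR, Bu}. The condition $|\nabla^-w|\ge\theta$ defines a Monge supersolution of the eikonal equation \cite{LSZ}, and infima of such supersolutions are studied in \cite{LM}. Operators similar to \eqref{envelopes} appear in mathematical morphology \cite{Me}. What is new here is the use of the alternating scheme \eqref{scheme} for \eqref{inf-lap}, together with its error estimate.

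The paper is organized as follows. Section \ref{sec env} establishes the properties of the envelopes and of the iterates. In Section \ref{sec error} we prove Theorems \ref{thm time} and \ref{thm error}, show that the output is almost absolutely minimal, and give the example on sharpness. Theorem \ref{thm geodesic} is proved in Section \ref{sec geodesic}. Appendix \ref{app} contains the version of Dijkstra's algorithm that we need.

\section{Definition and properties of the envelopes}\label{sec env}

We first define the envelopes by an obstacle problem and then check \eqref{envelopes}.

\begin{defi}[Eikonal envelopes]\label{def env}
For an extension $v$ and $\theta>0$, we denote by $L_\theta v$ the extension $w$ satisfying
\begin{equation}\label{lower}
w(x)=\min\Big\{v(x),\ \max_{y\sim x}\big(w(y)-\theta\ell(x,y)\big)\Big\},\qquad x\in\Omega,
\end{equation}
and by $U_\theta v$ the extension $w$ satisfying
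\begin{equation}\label{upper}
w(x)=\max\Big\{v(x),\ \min_{y\sim x}\big(w(y)+\theta\ell(x,y)\big)\Big\},\qquad x\in\Omega.
\end{equation}
\end{defi}

The two problems are exchanged by reversing the signs of $f$, $v$ and $w$. Solutions exist by Proposition \ref{prop dijkstra}, and they are unique by the following lemma.

\begin{lem}[Perron characterization]\label{lem perron}
The solutions of \eqref{lower} and \eqref{upper} have the extremal properties stated in \eqref{envelopes}.
\end{lem}

\begin{proof}
By symmetry it suffices to treat a solution $w$ of \eqref{lower}. The equation gives $w\le v$ and $|\nabla^+w|\ge\theta$ in $\Omega$. Let $\varphi$ be another extension with these two properties, and suppose that $\max(\varphi-w)>0$. Among the maximum points choose $x$ with $\varphi(x)$ largest. Then $x\in\Omega$ and $w(x)<v(x)$, so \eqref{lower} yields $w(y)\le w(x)+\theta\ell(x,y)$ for all $y\sim x$. Some neighbor satisfies $\varphi(y)\ge\varphi(x)+\theta\ell(x,y)$. It is a maximum point with a larger value of $\varphi$, which is a contradiction.
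\end{proof}

In particular, $L_\theta$ and $U_\theta$ preserve order. We next observe that they never create or increase a slope larger than $\theta$.

\begin{lem}[Steep edges]\label{lem steep}
Let $w=L_\theta v$ or $w=U_\theta v$, and suppose that $w(y)-w(x)>\theta\ell(x,y)$ on an edge $xy$. Then $w(x)=v(x)$ in the first case, and $w(y)=v(y)$ in the second. In both cases,
\[
w(y)-w(x)\le v(y)-v(x).
\]
\end{lem}

\begin{proof}
Let $w=L_\theta v$. If $x\in T$, then $w(x)=f(x)=v(x)$. If $x\in\Omega$, the second entry of the minimum in \eqref{lower} is larger than $w(x)$, so again $w(x)=v(x)$. The last inequality follows from $w(y)\le v(y)$. The other case is symmetric.
\end{proof}

To analyze \eqref{scheme} we introduce auxiliary functions and contact sets, which the algorithm does not need to compute:
\begin{equation}\label{contact}
a_k=L_{\theta_k}v_k,\qquad A_k=\{a_k=v_k\}\quad(1\le k\le N),\qquad A_0=T.
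\end{equation}

\begin{prop}[Structure of the iterates]\label{prop structure}
The following properties hold.
\begin{enumerate}
\item[(i)] We have $v_k=U_{\theta_k}a_k$ for $1\le k\le N$, and
\[
w_1\le a_1\le w_2\le a_2\le\dots\le w_N\le a_N\le v_N\le\dots\le v_2\le v_1.
\]
Consequently $A_0\subset A_1\subset\dots\subset A_N$, and $a_j=v_j=v_k$ on $A_k$ whenever $j\ge k\ge1$.
\item[(ii)] Let $0\le k\le j\le N$ and $j\ge1$. On every edge with an endpoint outside $A_k$, both $a_j$ and $v_j$ have slope at most $\theta_k$.
\item[(iii)] We have $v_N-a_N\le2\theta_ND$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use Lemma \ref{lem perron} repeatedly. Since $w_k\le v_k$ and $|\nabla^+w_k|\ge\theta_k$, we have $w_k\le a_k\le v_k$. Applying $U_{\theta_k}$, which preserves order and fixes $v_k$, we get $U_{\theta_k}a_k=v_k$. Since $a_k\le v_k$ and $|\nabla^+a_k|\ge\theta_k>\theta_{k+1}$, we have $a_k\le w_{k+1}$. Since $v_k\ge w_{k+1}$ and $|\nabla^-v_k|\ge\theta_k>\theta_{k+1}$, we have $v_{k+1}\le v_k$.

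(ii) Suppose that $a_j$ or $v_j$ has slope larger than $\theta_k$ on an edge. These functions arise from $v_k$ by applying envelopes with thresholds at most $\theta_k$. By Lemma \ref{lem steep}, we can label the ends of the edge so that
\[
v_k(y)-v_k(x)>\theta_k\ell(x,y).
\]
For $k=0$ this is excluded by the choice of $v_0$. For $k\ge1$, Lemma \ref{lem steep} applied to $v_k=U_{\theta_k}a_k$ gives $y\in A_k$. Hence
\[
a_k(y)-a_k(x)\ge v_k(y)-v_k(x)>\theta_k\ell(x,y),
\]
and the same lemma applied to $a_k=L_{\theta_k}v_k$ gives $x\in A_k$.

(iii) Follow a shortest path from a vertex $x$ to $T$ up to its first vertex in $A_N$. There $v_N-a_N$ vanishes. The part traveled has length at most $D$, and by (ii) the slope of $v_N-a_N$ on each of its edges is at most $2\theta_N$.
\end{proof}

\section{Error estimate and running time}\label{sec error}

\subsection{A logarithmic comparison}

We use two consequences of \eqref{inf-lap}. The first is the bound $u_\infty\ge\min_Tf$. Indeed, both slopes vanish at a minimum point in $\Omega$, so the minimum spreads to all neighbors and eventually to $T$. The second is the graph version of the familiar increasing slope estimate \cite{ACJ, PSSW}.

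\begin{lem}[Descending paths]\label{lem descent}
Let $h$ satisfy $|\nabla^+h|=|\nabla^-h|$ in $\Omega$. Let $A\supset T$ and $x\notin A$, and suppose that $|\nabla^+h|(x)\ge s>0$. Then there is a path from $x$ to some $b\in A$, meeting $A$ only at $b$, whose length $R$ satisfies
\[
h(b)\le h(x)-sR.
\]
\end{lem}

\begin{proof}
Since $|\nabla^-h|(x)\ge s$, there is $x'\sim x$ with $h(x')\le h(x)-s\ell(x,x')$. If $x'\notin A$, then $|\nabla^+h|(x')\ge s$ and we repeat the step at $x'$. The values of $h$ strictly decrease, so the process stops.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}[One-sided error bounds]\label{prop comparison}
With $\sigma$ as in \eqref{sigma}, we have
\[
a_N\le u_\infty+\sigma M,\qquad v_N\ge u_\infty-\sigma M.
\]
\end{prop}

\begin{proof}
To prove the first inequality, we use only the following facts, valid for $1\le k\le N$ by Lemma \ref{lem perron} and Proposition \ref{prop structure}.
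\begin{enumerate}
\item[(a)] $|\nabla^+a_k|\ge\theta_k$ in $\Omega$.
\item[(b)] $a_k$ has slope at most $\theta_{k-1}$ on edges with an endpoint outside $A_{k-1}$.
\item[(c)] $a_k=a_{k-1}$ on $A_{k-1}$, where $a_0$ stands for $f$.
\end{enumerate}
The functions $-v_k$ have the same properties for the data $-f$, with the same sets $A_k$. Thus the second inequality follows by the same argument.

Adding a constant, we assume that $\min_Tf=0$. Fix $\lambda>0$ and put $h=1+\lambda u_\infty\ge1$. Define
\[
\mu_0=\max_T(\lambda f-\log h),\qquad \mu_k=\max_V(\lambda a_k-\log h)\quad(1\le k\le N).
\]
Since $t-\log(1+t)\le t^2/2$ for $t\ge0$, we have $\mu_0\le\lambda^2M^2/2$. We claim that
\begin{equation}\label{one step}
\mu_k\le\mu_{k-1}+\frac12(r_k-1)^2,\qquad\text{where }r_k=\frac{\theta_{k-1}}{\theta_k}.
\end{equation}

Let $\mu_k$ be attained at $x$. If $x\in A_{k-1}$, then $\mu_k\le\mu_{k-1}$ by (c). We therefore assume that $x\notin A_{k-1}$. By (a), there is $y\sim x$ with $a_k(y)\ge a_k(x)+\theta_k\ell(x,y)$. The maximality at $x$ implies
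\[
h(y)\ge h(x)e^{\lambda\theta_k\ell(x,y)}\ge h(x)\big(1+\lambda\theta_k\ell(x,y)\big),
\]
and so
\begin{equation}\label{slope h}
|\nabla^+h|(x)\ge\lambda\theta_kh(x).
\end{equation}
Lemma \ref{lem descent}, with $A=A_{k-1}$, provides a path of length $R$ from $x$ to some $b\in A_{k-1}$. Set $t=\lambda\theta_kR$. Then
\[
h(b)\le(1-t)h(x),
\]
and in particular $t<1$. Every edge of the path has an endpoint outside $A_{k-1}$, so (b) gives
\[
\lambda a_k(b)\ge\lambda a_k(x)-\lambda\theta_{k-1}R=\lambda a_k(x)-r_kt.
\]
Combining these two inequalities with (c), we obtain
\[
\mu_{k-1}\ge\lambda a_k(b)-\log h(b)\ge\mu_k-\big(r_kt+\log(1-t)\big).
\]
The expression in parentheses is largest at $t=1-1/r_k$. Its value there is $r_k-1-\log r_k\le(r_k-1)^2/2$. This proves \eqref{one step}.

Summing \eqref{one step} over $k$ and using $\log h\le\lambda u_\infty$, we arrive at
\[
a_N\le u_\infty+\frac{\mu_N}{\lambda}\le u_\infty+\frac{\lambda M^2}{2}+\frac{\sigma^2}{2\lambda}.
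\]
We conclude by taking $\lambda=\sigma/M$ if $M>0$, and by letting $\lambda\to\infty$ if $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm error}]
The lower bound is part of Proposition \ref{prop comparison}. For the upper bound, that proposition and Proposition \ref{prop structure}(iii) give
\[
v_N\le a_N+2\theta_ND\le u_\infty+\sigma M+2\theta_ND.\qedhere
\]
\end{proof}

\subsection{The running time}

It remains to choose the thresholds.

\begin{proof}[Proof of Theorem \ref{thm time}]
If $M=0$, then $u_\infty$ is constant. Otherwise let $v_0=\min_Tf$ in $\Omega$ and $v_0=f$ on $T$. This extension has slope at most $\theta_0=M/\min\ell$ on every edge. Set
\[
\Lambda=\Big\lceil\log\frac{4n\rho}{\vep}\Big\rceil,\qquad
\tau=\frac{\vep^2}{12\Lambda},\qquad
N=\Big\lceil\frac{2\Lambda}{\tau}\Big\rceil,\qquad
\theta_k=\frac{\theta_0}{(1+\tau)^{k}}.
\]
Then
\[
\sigma^2=N\tau^2\le2\Lambda\tau+\tau^2\le3\Lambda\tau=\frac{\vep^2}{4}.
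\]
Since $\log(1+\tau)\ge\tau/2$, we have $(1+\tau)^N\ge e^\Lambda$. As $D\le n\max\ell$, it follows that
\[
2\theta_ND\le2Mn\rho\,e^{-\Lambda}\le\frac{\vep M}{2}.
\]
Theorem \ref{thm error} now yields $|v_N-u_\infty|\le\vep M$. The scheme computes $2N=O(\Lambda^2/\vep^2)$ envelopes, and each takes time $O(m+n\log n)$ by Proposition \ref{prop dijkstra}.
\end{proof}

\begin{rmk}[Size of the numbers]\label{rmk bits}
Suppose that $f$ and $\ell$ take integer values, bounded in absolute value by $B$. Let $\delta$ be the largest power of two not exceeding $\tau\theta_N/2$, and round each threshold up to a multiple of $\delta$. The thresholds remain strictly decreasing, and the bounds in \eqref{error} grow by a factor of at most $3/2$. Computing an envelope only involves comparisons and the addition or subtraction of the numbers $\theta_k\ell(x,y)$. Hence all values are multiples of $\delta$. By Proposition \ref{prop structure}(i), the iterates lie between $w_1$ and $v_1$, which are bounded by a polynomial in $n$ and $B$. Thus numbers of $O(\log(nB/\vep))$ bits suffice, and no further rounding occurs.
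\end{rmk}

\subsection{Almost absolute minimality}

One may also ask for an approximate version of the property that gives $u_\infty$ its name. For $W\subset\Omega$, let $\Lip(v,W)$ be the largest slope of $v$ on the edges with an endpoint in $W$.

\begin{prop}[Local competitors]\label{prop almost}
Assume that $\theta_{k-1}\le(1+\tau)\theta_k$ for all $k$. If $\emptyset\ne W\subset\Omega$ and $\psi=v_N$ on $V\setminus W$, then
\[
\Lip(v_N,W)\le\max\big\{\theta_N,\ (1+\tau)\Lip(\psi,W)\big\}.
\]
\end{prop}

\begin{proof}
Let $s=\Lip(v_N,W)$ be attained on an edge $xy$ with $v_N(y)\ge v_N(x)$, and assume that $s>\theta_N$. By Proposition \ref{prop structure}(ii), we have $s\le\theta_0$, so $\theta_k<s\le\theta_{k-1}$ for some $k\ge1$. The same statement then gives $x,y\in A_k$.

Starting from $y$, follow edges on which $a_k$ rises with slope at least $\theta_k$, up to the first vertex $y'\notin W$. Starting from $x$, follow edges on which $v_k$ falls with slope at least $\theta_k$, up to the first vertex $x'\notin W$. Either path may be trivial. We have $a_k\le v_N\le v_k$, with equality at $x$ and $y$. Therefore
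\[
\psi(y')-\psi(x')=v_N(y')-v_N(x')\ge a_k(y')-v_k(x')\ge\theta_kR,
\]
where $R$ is the length of the walk from $x'$ through $x$ and $y$ to $y'$. All edges of this walk have an endpoint in $W$. Hence $\Lip(\psi,W)\ge\theta_k\ge s/(1+\tau)$.
\end{proof}

For $\tau\le1$, this guarantee requires only $O(1+\tau^{-1}\log(\theta_0/\theta_N))$ envelopes.

\subsection{Sharpness of the error estimate}

The following example shows that the errors of the individual steps can add up as in \eqref{sigma}.

\begin{example}\label{ex sharp}
Let $J\ge2$ be even, and take $N=J^2$, $0<\tau\le1/J$ and $\theta_k=(1+\tau)^{-k}$, so that $\sigma=\tau J$. The vertices are the pairs $(k,i)$ with $0\le k\le N$ and $0\le i\le J$, and we call $k$ the layer of $(k,i)$. The terminals are those with $k=0$ or $i\in\{0,J\}$, and $f(k,i)=i$. Thus $M=J$. Define the extension
\[
\varphi(k,i)=i+\eta\,k\,i(J-i),\qquad\eta=\frac{\tau}{20N}.
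\]
For $(k,i)\in\Omega$, put
\[
\begin{aligned}
\alpha_{k,i}&=\varphi(k-1,i+1)-\varphi(k,i)=1+\eta\big((k-1)(J-2i-1)-i(J-i)\big),\\
\beta_{k,i}&=\varphi(k,i)-\varphi(k-1,i-1)=1+\eta\big((k-1)(J-2i+1)+i(J-i)\big),
\end{aligned}
\]
and join $(k,i)$ to both $(k-1,i\pm1)$ by edges of length $\ell_{k,i}=\alpha_{k,i}/\theta_k$. These formulas give
\[
\begin{gathered}
|\alpha_{k,i}-1|\le2\eta NJ\le\tfrac1{10},\qquad
0<\beta_{k,i}-\alpha_{k,i}\le\tfrac52\eta N=\tfrac\tau8,\\
|\alpha_{k+1,i\pm1}-\alpha_{k,i}|\le4\eta N=\tfrac\tau5 .
\end{gathered}
\]
It follows that $\ell_{k+1,i\pm1}\ge\ell_{k,i}$ whenever both are defined. The function $(k,i)\mapsto i$ then has both slopes equal to $1/\ell_{k,i}$ at $(k,i)\in\Omega$, so it is $u_\infty$. It also follows that $\varphi$ rises from $(k,i)$ to $(k-1,i+1)$ with slope $\theta_k$, and falls from $(k,i)$ to $(k-1,i-1)$ with slope in $(\theta_k,\theta_{k-1}]$.

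Let $v_0$ be the largest extension with all slopes at most $\theta_0$. Let $B_k$ consist of $T$ and the layers $0,\dots,k$. We claim that $v_k\ge\varphi$ for all $k\ge0$, and that $w_k=v_k=\varphi$ on $B_k$ for $k\ge1$. The case $k=0$ is clear. Assume the claim for $k-1$. Then $w_k=v_k=\varphi$ on $B_{k-1}$ by Proposition \ref{prop structure}(i).

Outside $B_{k-1}$ we have $|\nabla^+\varphi|\le\theta_k\le|\nabla^+w_k|$. Following the steepest ascent of $w_k$ until it reaches $B_{k-1}$, we get $w_k\le\varphi$. At $x=(k,i)\in\Omega$, formula \eqref{lower} with the neighbor $(k-1,i+1)$ gives $w_k(x)\ge\varphi(x)$. Formula \eqref{upper} with the neighbor $(k-1,i-1)$ then gives $v_k(x)=\varphi(x)$. Finally, outside $B_k$ we have $|\nabla^-\varphi|\le\theta_k\le|\nabla^-v_k|$, and following the steepest descent of $v_k$ to $B_k$ yields $v_k\ge\varphi$. This proves the claim.

In particular $v_N=\varphi$, and at the vertex $(N,J/2)$ we find
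\[
v_N-u_\infty=\frac{\eta NJ^2}{4}=\frac{\sigma M}{80}.
\]
This example concerns the scheme \eqref{scheme} only. It is not a lower bound for other algorithms.
\end{example}

\section{The scheme in geodesic spaces}\label{sec geodesic}

Let $X$, $T$ and $f$ be as in Theorem \ref{thm geodesic}, and set $\Omega=X\setminus T$. In this section an extension is a Lipschitz function on $X$ equal to $f$ on $T$, and a curve is a $1$-Lipschitz map $\gamma:[0,R]\to X$. The slopes are
\[
|\nabla^\pm v|(x)=\limsup_{y\to x}\frac{\max\{\pm(v(y)-v(x)),\,0\}}{d(x,y)}.
\]

A continuous function $u$ is $\infty$-harmonic in $\Omega$ if both $u$ and $-u$ satisfy comparison with cones from below. For $u$, this means that if $O$ is open, $\overline O\subset\Omega$, $z\in\Omega\setminus O$, $c\in\R$ and $s\ge0$, then the inequality $u\ge c-s\,d(z,\cdot)$ passes from $\partial O$ to $O$. For the existence of $u_\infty$ we refer to \cite{Ju, PSSW}. We need one result of Liu and Mitsuishi \cite[Lemma 2.5]{LM}: in a bounded domain of a proper geodesic space, a function that is bounded below and satisfies comparison with cones from below obeys
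\begin{equation}\label{slope ineq}
|\nabla^+u|\le|\nabla^-u|
\end{equation}
at every point. We apply it in each component of $\Omega$.

\begin{defi}[Envelopes in geodesic spaces]
For an extension $v$ and $\theta>0$, set
\begin{equation}\label{curve formula}
L_\theta v(x)=\sup_\gamma\min_{0\le t\le R}\big(v(\gamma(t))-\theta t\big),
\end{equation}
where $\gamma:[0,R]\to X$ runs over the curves from $x$ to $T$. Set $U_\theta v=-L_\theta(-v)$. An extension $\varphi$ is \emph{$\theta$-ascending} if from each $x$ there is a curve $\gamma$ to $T$ with $\varphi(\gamma(t))\ge\varphi(x)+\theta t$ for all $t$.
\end{defi}

\begin{lem}[Properties of the lower envelope]\label{lem geo env}
Let $w=L_\theta v$.
\begin{enumerate}
\item[(i)] If $\gamma$ is a curve and $v\circ\gamma$ is $\theta'$-Lipschitz with $\theta'\ge\theta$, then so is $w\circ\gamma$.
\item[(ii)] $w$ is the largest $\theta$-ascending extension below $v$.
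\item[(iii)] $w\circ\gamma$ is $\theta$-Lipschitz for every curve $\gamma$ in $\{w<v\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For any curve $\gamma:[0,R]\to X$, concatenation with curves from $\gamma(R)$ to $T$ gives
\begin{equation}\label{concat}
w(\gamma(0))\ge\min\Big\{w(\gamma(R))-\theta R,\ \min_{0\le t\le R}\big(v(\gamma(t))-\theta t\big)\Big\}.
\end{equation}
Also $w\le v$, with equality on $T$. Under the assumption of (i), both entries on the right of \eqref{concat} are at least $w(\gamma(R))-\theta'R$. Applying this to subarcs in both directions proves (i). Since $X$ is geodesic, $w$ is Lipschitz.

Along a maximizing sequence in \eqref{curve formula}, the numbers $R$ are bounded. By the Arzel\`a--Ascoli theorem there is an optimal curve $\gamma$. Its tail is a competitor at $\gamma(t)$, which gives $w(\gamma(t))\ge w(x)+\theta t$. Thus $w$ is $\theta$-ascending. If $\varphi\le v$ is $\theta$-ascending, inserting its curves into \eqref{curve formula} gives $w\ge\varphi$. This proves (ii).

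On a sufficiently short subarc of a curve in $\{w<v\}$, the second entry in \eqref{concat} exceeds the left-hand side, by continuity. The left-hand side is therefore at least the first entry, and (iii) follows.
\end{proof}

\begin{lem}[Descending curves]\label{lem geo descent}
Let $h\in C(X)$ be $\infty$-harmonic in $\Omega$. Let $A\supset T$ be closed, let $x\notin A$, and suppose that $|\nabla^+h|(x)\ge s>0$. Then there is a curve $\gamma:[0,R]\to X$ from $x$ to some $b\in A$ such that $\gamma([0,R))\cap A=\emptyset$ and $h(b)\le h(x)-sR$.
\end{lem}

\begin{proof}
Put $x_0=x$. Given $x_j\notin A$ with $|\nabla^+h|(x_j)\ge s$, let $R_j=d(x_j,A)/2$. Let $x_{j+1}$ minimize $h$ on the closed ball of radius $R_j$ about $x_j$, and set $s_j=(h(x_j)-h(x_{j+1}))/R_j$. Comparison with cones in the punctured ball gives
\[
h\ge h(x_j)-s_j\,d(x_j,\cdot)
\]
on the closed ball. Hence $s_j\ge|\nabla^-h|(x_j)\ge s$ by \eqref{slope ineq}. The same inequality forces $d(x_j,x_{j+1})=R_j$. Restricted to a geodesic from $x_j$ to $x_{j+1}$, it shows that $|\nabla^+h|(x_{j+1})\ge s_j\ge s$, so the construction continues.

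Since $h(x_{j+1})\le h(x_j)-sR_j$ and $h$ is bounded, $R=\sum_jR_j$ is finite. The points $x_j$ therefore converge to some $b\in A$. The concatenated geodesics form the desired curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm geodesic}]
Define $a_k$ and the closed sets $A_k$ by \eqref{contact}. The proof of Proposition \ref{prop structure}(i) uses only the extremal properties of the envelopes, so it applies here by Lemma \ref{lem geo env}(ii). In particular $a_k=L_{\theta_k}v_k$ and $v_k=U_{\theta_k}a_k$. By Lemma \ref{lem geo env}(iii) and its counterpart for $U_\theta$, both functions are $\theta_k$-Lipschitz along curves in $X\setminus A_k$. By Lemma \ref{lem geo env}(i), so are $a_j$ and $v_j$ for $j\ge k$. For $k=0$ the same bound follows from the assumption on $v_0$. By continuity, these bounds extend to curves that meet $A_k$ only at an endpoint. As before, they imply $v_N-a_N\le2\theta_ND$.

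We now repeat the proof of Proposition \ref{prop comparison}, with maxima taken over the compact space $X$. Comparison with constants gives $u_\infty\ge\min_Tf$. Suppose that $\mu_k$ is attained at $x\notin A_{k-1}$. Along an ascending curve $\gamma$ of $a_k$ from $x$, maximality gives
\[
h(\gamma(t))\ge h(x)e^{\lambda\theta_kt}.
\]
Since $d(x,\gamma(t))\le t$, we obtain \eqref{slope h}. With Lemma \ref{lem geo descent} in place of Lemma \ref{lem descent}, the derivation of \eqref{one step} and the rest of that proof are unchanged. Hence $a_N\le u_\infty+\sigma M$ and $v_N\ge u_\infty-\sigma M$, and \eqref{error} follows.
\end{proof}

\appendix

\section{Computation of the envelopes}\label{app}

The following is a standard variant of Dijkstra's algorithm; see \cite{Kn} for a general framework.

\begin{prop}[Solving the obstacle problem]\label{prop dijkstra}
For every extension $v$ on $G$ and every $\theta>0$, an extension satisfying \eqref{lower} exists and can be computed in time $O(m+n\log n)$. The same holds for \eqref{upper}.
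\end{prop}

\begin{proof}
Give each terminal $x$ the key $f(x)$, and every other vertex the key $-\infty$. Repeatedly remove a vertex $y$ with the largest key, and let $w(y)$ be this key. For each neighbor $x\in\Omega$ of $y$ not yet removed, raise the key of $x$ to
\[
\min\{v(x),\ w(y)-\theta\ell(x,y)\}
\]
if this number is larger than its current key.

Every vertex is joined to $T$, so all values of $w$ are finite. A new key is smaller than the key just removed, so the vertices are removed in nonincreasing order of $w$. For $x\in\Omega$, the value $w(x)$ is the maximum of the displayed numbers over the neighbors $y$ removed before $x$. A neighbor removed after $x$ has $w(y)\le w(x)$, and including it does not change this maximum. This is \eqref{lower}.

There are $n$ removals and at most $2m$ key increases. With a Fibonacci heap \cite{FT} they take time $O(m+n\log n)$. The statement for \eqref{upper} follows by a change of sign.
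\end{proof}

\end{document}
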